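\documentclass[11pt]{amsart}
\usepackage{fullpage}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newcommand{\C}{\mathbb{C}}
\newcommand{\p}{Pos_{n,2d}}
\newcommand{\sq}{Sq_{n,2d}}
\numberwithin{theorem}{section}
\numberwithin{equation}{section}
\begin{document}

\title{Exact Gaps between Nonnegative Polynomials and Sums of Squares in Many Variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A generic set of $k$ real zeroes defines a face of the cone of nonnegative forms and a face of the cone of sums of squares. Blekherman gave a lower bound for the difference of their dimensions, and a conjecture of Iarrobino and Kanev predicts that the difference is the positive part of this bound. We prove the conjecture for quartics, for every $k$, once the number of variables is sufficiently large. In each fixed higher degree we prove it for all $k$ outside a window whose relative length tends to zero as the number of variables grows. In degree $2d$ the first gap appears when $k$ is asymptotically $1-\binom{2d-1}{d}^{-1/2}$ times the dimension of the space of forms of degree $d$.
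\end{abstract}
\maketitle

\section{Introduction}

Hilbert's proof of 1888 that some nonnegative polynomials are not sums of squares rests on prescribing zeroes. Suitably chosen zeroes impose more conditions on sums of squares than on nonnegative polynomials (see \cite{Rez}). In \cite{B} Blekherman showed that generic zeroes have this effect if there are enough of them. In this paper we ask how many generic zeroes are needed, and exactly how many extra conditions they impose.

\subsection{Faces and Gaps.}
Let $\p$ and $\sq$ be the cones of nonnegative forms and of sums of squares of degree $2d$ in $n$ variables. The forms that vanish on a set $S\subset\mathbb{RP}^{n-1}$ make up faces $\p(S)$ and $\sq(S)$. Put $N=\binom{n+d-1}{d}$, and let $S$ be a generic set of $k\le N-n$ points. It is known \cite{B,BIK,BIJV} that
\begin{equation}\label{pos}
\dim\p(S)=\binom{n+2d-1}{2d}-kn.
\end{equation}
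The span of $\sq(S)$ is the span of the pairwise products of forms in $I(S)$, the space of forms of degree $d$ vanishing on $S$. Hence the gap $g(k)=\dim\p(S)-\dim\sq(S)$ is at least
$$G(k)=\binom{n+2d-1}{2d}-kn-\binom{N-k+1}{2}.$$
This is the main theorem of \cite{B}, where the problem of improving the count for $\sq(S)$ is raised. With the notation $t_+=\max(t,0)$, the expected answer is
\begin{equation}\label{conj}
g(k)=G(k)_+.
\end{equation}
As a statement on squares of ideals of points, \eqref{conj} was conjectured by Iarrobino and Kanev \cite[Conjecture 3.25]{IK}; see \cite[Section 3]{Sch} for the formulation. As a statement on gaps it was conjectured by Blekherman, Iliman, Juhnke-Kubitzke and Velasco \cite{BIJV}. It is known for ternary forms, for quaternary quartics and for $k=N-n$ \cite{IK,BIK,BIJV}, and small cases have been checked by computer. It also holds for $k\le\binom{n+d-2}{d-1}$, by the regularity bound of \cite{Ch}. For quartics this last range is $k\le n$.

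\subsection{Exact Dimensions of Faces.}
Our main result settles the conjecture for quartics in many variables.

\begin{theorem}\label{quartic}
There is $n_0$ such that for all $n\ge n_0$, all $k\le\binom n2$ and a generic set $S$ of $k$ points,
$$\dim Sq_{n,4}(S)=\min\left\{\binom{n+3}{4}-kn,\ \binom{\binom{n+1}{2}-k+1}{2}\right\}.$$
Equivalently, $g(k)=\left(\binom n4-\binom{\binom n2-k+1}{2}\right)_+$.
\end{theorem}

In every fixed degree we find the threshold, together with the exact gap on both sides of it.

\begin{theorem}\label{threshold}
Fix $d\ge2$ and $\varepsilon>0$, and let $\kappa_d=1-\binom{2d-1}{d}^{-1/2}$. For all sufficiently large $n$,
$$g(k)=0\quad\text{if } k\le(\kappa_d-\varepsilon)N,\qquad g(k)=G(k)>0\quad\text{if } (\kappa_d+\varepsilon)N\le k\le N-n.$$
\end{theorem}

We do not prove the whole conjecture. For $d\ge3$ a window of $o(N)$ values of $k$ remains, and we have not computed $n_0$.

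\subsection{Quadratic Relations.}
Real configurations are Zariski dense, so from now on we work over $\C$. Let $W$ be the space of quadratic relations among forms of degree $d$. We view a relation as a symmetric form $q(p,p')$ of bidegree $(d,d)$ with $q(p,p)=0$. Differentiating this identity shows that $q(p,\cdot)$ is singular at $p$. The relations among the forms in $I(S)$ are
$$W(S)=\{q\in W\mid q(p,\cdot)=0\text{ for all }p\in S\}.$$
Let $h(k)=\dim W(S)$ for $k$ general points, and let $E(k)=-G(k)$. By \eqref{pos} we have $g(k)=h(k)-E(k)$, so \eqref{conj} says that $h(k)=E(k)_+$. By semicontinuity we may bound $h$ from above by specializing points, or by replacing a family of subspaces with its limit in the Grassmannian.

In Section \ref{growth} we show that a failure of \eqref{conj} grows quadratically as $k$ moves toward the threshold. This uses a stationarity argument of the kind found in \cite{Ad,Ne,BC}. In Section \ref{free} we show with free probability that the failure at the threshold is $o(N^2)$, and Theorem \ref{threshold} follows.

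Sections \ref{interp}--\ref{final} prove Theorem \ref{quartic} by removing two variables at a time until Theorem \ref{threshold} applies. Placing points on linear subspaces is the Horace method, as in \cite{BO}, and the idea of gaining a little room at every step comes from \cite{AH}. We begin with two examples.

\section{Examples}

\subsection{Near Coincidences.}
For quartics $E(k)=\binom{c+1}{2}-\binom n4$, where $c=\binom n2-k$. When $n=4$ we get $E(5)=0$ and $E(6)=-1$, which is the one-dimensional gap for six points described in \cite{B}. When $n=10$ we get $E(25)=0$. Our induction needs $|E(k)|$ to exceed an absolute constant, so it says nothing about such cases. We will see that there are only finitely many of them.

\subsection{Three Points Approaching a Line.}\label{line}
Let $d=2$. Write the points of $\C^n$ as $(x,y)\in\C^{n-2}\oplus Y$, where $\dim Y=2$, and let $e_a$ be the standard basis of $\C^{n-2}$. We write $q(p;v,v')$ for the symmetric bilinear form associated to the quadric $q(p,\cdot)$. When three points move onto the line $\mathbb P(Y)$, the limit of their relations remembers the direction of approach.

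\begin{lemma}\label{three}
Let $u',u''$ be a basis of $Y$ and $u=u'+u''$. Every $q$ in the limit of $W(\{u',u'',u+te_1\})$ as $t\to0$ has the form
\begin{equation}\label{shape}
q_0(x,x')+\sum_ax'_a\Phi_a(x)(y')+\sum_ax_a\Phi_a(x')(y)+\omega(x,x')\det(y,y').
\end{equation}
Here $q_0$ is a relation in $n-2$ variables, the $\Phi_a$ are $Y^*$-valued quadrics with $\sum x_a\Phi_a=0$, and $\omega$ is a skew form with $\omega(e_1,\cdot)=0$.
\end{lemma}

\begin{proof}
In the limit $q(y,\cdot)=0$ at three points of $\mathbb P(Y)$, hence for all $y\in Y$. So $q$ has no terms quadratic in $y$ or in $y'$, and sorting $q(p,p)=0$ by degree in $y$ gives \eqref{shape}. It remains to prove $\omega(e_1,\cdot)=0$.

For $q\in W(\{u',u''\})$ we have $q(\alpha u'+\beta u'',\cdot)=\alpha\beta f$ for some quadric $f$, which must be singular along $Y$. So for $y'\in Y$ the condition $q(u+te_1;x',y')=0$ is divisible by $t$. After division its limit is $\omega(e_1,x')\det(u,y')=0$.
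\end{proof}

\section{Growth of the Gap}\label{growth}

Fix a point $x\ne0$. For a general set $S$ of $k$ points put
$$F_S=\{q(x,\cdot)\mid q\in W(S)\},\qquad \rho_k=\dim F_S=h(k)-h(k+1).$$
The forms in $F_S$ vanish on $S$ and are singular at $x$. Hence
$$\gamma_k=g(k+1)-g(k)=N-n-k-\rho_k\ge0,$$
with equality exactly when $F_S$ contains all such forms. Since $F_{S\cup p}\subseteq F_S\cap I(p)$, we have
\begin{equation}\label{drop}
\rho_{k+1}\le(\rho_k-1)_+.
\end{equation}
These facts are essentially in \cite{BIJV}. The next lemma sharpens \eqref{drop}.

\begin{lemma}\label{strict}
Fix $d$ and let $n$ be large. If $\gamma_k>0$ and $\rho_k\ge2$, then $\gamma_{k+1}>\gamma_k$.
\end{lemma}

\begin{proof}
Suppose not. Then $F_{S\cup p}=F_S\cap I(p)$ for $|S|=k$. We first show that $F_S=F\cap I(S)$, where $F$ is the span of the $F_S$ for all general $S$, and that $\dim F=\rho_k+k$.

For general $S'$ of size $k-1$ and general $p,p'$ we have
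\begin{equation}\label{swap}
F_{S'\cup p}\cap I(p')=F_{S'\cup p'}\cap I(p).
\end{equation}
So $F'_{S'}=F_{S'\cup p}+F_{S'\cup p'}$ has dimension $\rho_k+1$. For a third general point $p''$, the space $F_{S'\cup p''}$ is spanned by its intersections with $I(p)$ and $I(p')$, because $\rho_k\ge2$. By \eqref{swap} it lies in $F'_{S'}$. Thus $F'_{S'}$ does not depend on $p,p'$, and $F_{S'\cup p}=F'_{S'}\cap I(p)$. The spaces $F'_{S'}\subseteq I(S')$ again satisfy \eqref{swap}. Repeating the argument $k$ times gives $F$.

The space $F$ is invariant under the stabilizer of $[x]$ in $GL_n$. The only nonzero invariant subspaces consist of all forms vanishing to some order $j\le d$ at $x$. Since $\dim F=N-n-\gamma_k$, we get $j\ge3$ and $\gamma_k=O(n^{d-1})$. Therefore $W(S)$ lies in the submodule $W'\subseteq W$ of relations vanishing to order $3$ on the diagonal.

Inequality \eqref{drop} also holds for the ranks $\rho'_i$ defined by $W'$, and $\rho_k'=\rho_k$. So $\rho_i'\ge\rho_k+k-i$ for $i<k$, and
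$$\dim W/W'=\sum_{i<k}(\rho_i-\rho_i')\le k\gamma_k=O(n^{2d-1}).$$
On the other hand $(p_1p_2'-p_2p_1')^2(p_1p_1')^{d-2}$ lies in $W$ and not in $W'$. For $n\ge 2d$, a nonzero polynomial representation of $GL_n$ of degree $2d$ has every squarefree weight. So $\dim W/W'\ge\binom n{2d}$, a contradiction.
\end{proof}

\section{The Threshold in Fixed Degree}\label{free}

In this section $D=\binom{2d-1}{d}$ and $\kappa=\kappa_d$, so that $D(1-\kappa)^2=1$. There are $D$ ways to split $\{1,\dots,2d\}$ into two halves $J,J^c$. For each half $J$, let $V_J\subset\bigotimes_{i\in J}\C^m$ be the annihilator of $\lfloor\kappa m^d\rfloor$ general tensors of rank one.

\begin{lemma}\label{multi}
The kernel of $\bigoplus_{\{J,J^c\}}V_J\otimes V_{J^c}\to(\C^m)^{\otimes2d}$ has dimension $o(m^{2d})$ as $m\to\infty$.
\end{lemma}

The moment computation below combines those of \cite{AHH} and \cite{CC}. For Wick's formula, non-crossing partitions and free cumulants we refer to \cite{NS}.

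\begin{proof}
Let $\xi_{J,a,i}\in\C^m$ be independent complex Gaussian vectors with covariance $m^{-1}\mathrm{Id}$. On $(\C^m)^{\otimes 2d}$ consider the operators
$$X_J=\sum_{a=1}^{\lfloor\kappa m^d\rfloor}\ \bigotimes_{i\in J}\xi_{J,a,i}\xi_{J,a,i}^*\otimes\mathrm{Id}_{J^c},$$
and let $\tau$ be the expected normalized trace. Expand $\tau(X_{J_1}\cdots X_{J_l})$. Sort the terms by the partition $\pi$ of $\{1,\dots,l\}$ which records equal pairs $(J,a)$. Each block has a label $J$, and $\pi$ accounts for $(1+o(1))(\kappa m^d)^{|\pi|}$ terms.

Each term is a product over the $2d$ tensor factors. Suppose that the $i$-th factor involves $l_i>0$ positions, lying in $b_i$ blocks. By Wick's formula it contributes $\sum_\sigma m^{\#(\sigma^{-1}c)-l_i-1}$. Here $c$ is the long cycle, $\#$ counts cycles, and $\sigma$ runs over the permutations that preserve the blocks. We have $\#\sigma+\#(\sigma^{-1}c)\le l_i+1$, with equality exactly when the cycles of $\sigma$ are increasing and form a non-crossing partition. So the contribution is $(1+o(1))m^{-b_i}$ if these $b_i$ blocks do not cross, and $o(m^{-b_i})$ otherwise. Since $\sum b_i=d|\pi|$,
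$$\tau(X_{J_1}\cdots X_{J_l})\longrightarrow\sum_\pi\kappa^{|\pi|},$$
where the sum is over the partitions in which two blocks cross only if their labels are complementary.

Group the blocks into connected components under crossing. The components form a non-crossing partition, so the free cumulants of the limit are the sums over connected $\pi$. They vanish unless all labels come from one splitting. Therefore the $D$ pairs $(X_J,X_{J^c})$ are asymptotically free. The two members of a pair are independent and act on different factors. Each converges to the free Poisson law $\mu$ of rate $\kappa$, which has mass $1-\kappa$ at $0$ and the rest in $(0,4)$.

Let $P_J$ be the orthogonal projection onto $\ker X_J$, and let $f_b(t)=(1-t/4)^b$. Since $\tau(P_J)\ge1-\kappa$,
$$\limsup_m\tau\big((f_b(X_J)-P_J)^{2l}\big)\le\int f_b^{2l}\,d\mu-(1-\kappa),$$
and the right side tends to $0$ as $b\to\infty$. By H\"older's inequality the operators $P_JP_{J^c}$ converge in joint moments to $D$ free projections of trace $1/D$.

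For compactly supported probability measures on $[0,\infty)$, the mass of $\mu_1\boxplus\mu_2$ at $0$ is $(\mu_1\{0\}+\mu_2\{0\}-1)_+$ \cite{BV}. So the sum of these free projections has no atom at $0$. By weak convergence of the mean spectral measures, the expected rank of $\sum P_JP_{J^c}$ is $(1-o(1))m^{2d}$. This is the rank of the map in the lemma, whose source has dimension $(1+o(1))m^{2d}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{threshold}]
Divide the variables into groups of size $m=\lfloor\sqrt n\rfloor$, leaving fewer than $m$ over. Call a monomial of degree $d$ transversal if its variables come from $d$ different groups. All but $o(N)$ monomials are transversal. The support of a non-transversal monomial supports no transversal one. Hence $o(N)$ points on coordinate subspaces cut out exactly the span of the transversal monomials.

For every set $J$ of $d$ groups add $\lfloor\kappa m^d\rfloor$ general points supported on these groups. We obtain a set $S$ of $k^*=(\kappa+o(1))N$ points with $I(S)=\bigoplus_JV_J$. Multiplication respects the degree in each group. The products with $J\cap J'\neq\emptyset$ make up $o(N^2)$ dimensions of $\mathrm{Sym}^2I(S)$, and Lemma \ref{multi} applies to each set of $2d$ groups. Thus $h(k^*)=o(N^2)$. Since $\binom{n+2d-1}{2d}\sim N^2/(2D)$, we also have $E(k^*)=o(N^2)$, and so $g(k^*)=o(N^2)$.

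If $h(k)>0$ for some $k\ge(\kappa+\varepsilon)N$, then $\rho_k>0$, and \eqref{drop} gives $h(k^*)\ge(k-k^*)^2/2$. If $g(k)>0$ for some $k\le(\kappa-\varepsilon)N$, then $\gamma_i>0$ for some $i<k$. By Lemma \ref{strict} the numbers $\gamma_l$ then increase strictly until $\rho_l\le1$. So $\gamma_l\ge\min(l-i,N-n-k^*-1)$ for $i\le l<k^*$, and $g(k^*)$ is at least a constant times $N^2$. Both conclusions are false for large $n$. Finally, $G(k)>0$ in the upper range by the same asymptotics.
\end{proof}

\section{An Interpolation Problem}\label{interp}

From now on $d=2$, and
$$\kappa=1-1/\sqrt3=0.4226\ldots,\qquad \phi=2/\sqrt3-1=0.1547\ldots.$$
We study the conditions that points impose on the pair $(\Phi,\omega)$ of \eqref{shape}.

Let $I$ be a finite set of indices. Each $a\in I$ carries a subspace $A_a\subseteq Y^*$. Either $A_a=Y^*$ and $a$ is \emph{full}, or $A_a=u_a^\perp$ for a nonzero $u_a\in Y$ and $a$ is \emph{thin}. Some disjoint subsets of $I$ are called \emph{clusters}. We require that two thin indices with the same line $A_a$ lie in a common cluster.

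A \emph{section} is a tuple $\sigma=(\sigma_a)_{a\in I}$ of quadrics on $\C^I\oplus Y$ of the form
\begin{equation}\label{section}
\sigma_a(x,y)=\Phi_a(x)+\omega(x,e_a)\det(y,\cdot).
\end{equation}
Here $\Phi_a$ takes values in $A_a$, $\sum x_a\Phi_a=0$, and $\omega$ is a skew form with $\omega(e_a,\cdot)=0$ for thin $a$. Put $L_I=\bigoplus_{a\in I} A_a$. At a general point the value of $\sigma$ lies in the \emph{fiber} $\{\alpha\in L_I\mid\sum x_a\alpha_a=0\}$, which has dimension $m_I=\dim L_I-2$.

The torus $(\C^*)^I$ acts on sections. A term of $\sigma_a$ whose monomial in $x$ is $x^\beta$ has weight $x_ax^\beta$. For distinct $a,b,c$ the sections of weight $x_ax_bx_c$ are
\begin{equation}\label{triple}
(\sigma_a,\sigma_b,\sigma_c)=(\alpha_ax_bx_c,\ \alpha_bx_ax_c,\ \alpha_cx_ax_b),\qquad \alpha_i\in A_i,\quad\alpha_a+\alpha_b+\alpha_c=0.
\end{equation}
A \emph{system} is a torus invariant space $B$ of sections which contains \eqref{triple} whenever $a,b,c$ do not all lie in one cluster. Let $h_B(k)$ be the dimension of the space of sections in $B$ vanishing at $k$ general points, and let $E_B(k)=\dim B-km_I$.

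If $I=I'\sqcup T$, then $B=B'\oplus B''$, where $B''$ collects the weights that involve $T$. The summand $B'$ is a system on $I'$.

\begin{prop}\label{peel}
There is $\epsilon>0$ with the following property. Let $r=|I|>1/\epsilon$ and $w=|T|=\lfloor r^{2/5}\rfloor$. Suppose that in each of $I$ and $T$ the proportion of full indices is within $\epsilon$ of $\phi$, and the proportion of indices in clusters is at most $\epsilon$. Suppose also that at most $r^{3/2}$ pairs of indices lie in a common cluster. If $|j/(wr)-\kappa|\le\epsilon$, then for every $k\ge0$
$$h_B(k+j)\le h_{B'}(k)+\big(E_B(k+j)-E_{B'}(k)\big)_+.$$
\end{prop}

The proof takes three lemmas. In the first two we assume the hypotheses of the proposition, with $\epsilon$ small. Let $K\subseteq B''$ be the space of sections vanishing at $j$ general points.

\begin{lemma}\label{indep}
We have $\dim K=\dim B''-jm_I$.
\end{lemma}

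\begin{proof}
We first find $0.49wr$ disjoint sets of weights of $B''$, each of whose sections span the general fiber. Choose a set $R$ of $\lceil2\sqrt{wr}\rceil$ unclustered indices in $I'$. The complete graph on $I'\setminus R$ contains $\lfloor|I'\setminus R|/2\rfloor$ edge-disjoint spanning trees. Extend each to $I'$ by joining all of $R$ to one vertex, a different vertex for each tree. To each pair consisting of a tree and an unclustered $c\in T$ assign its own pair $\{a_0,b_0\}\subset R$. Take the weights $x_ax_bx_c$ for the edges $ab$ of the tree, and the weights $x_{a_0}x_{b_0}x_{c'}$ for all $c'\in T$.

Let $(\psi_a)\in L_I^*$ annihilate the values of these sections at $x=(1,\dots,1)$. By \eqref{triple}, on each chosen triple the three functionals are restrictions of one vector of $Y$. Since $A_a+A_c=Y^*$ for all $a\in I'$, this vector is constant along the tree. Since $A_{a_0}+A_{b_0}=Y^*$, it is the same for the remaining triples. So $(\psi_a)$ annihilates the fiber, as required.

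Let $F_i(p)$ be the space of values at a general point $p$ of the sections of $B''$ that vanish at $i$ general points. If the lemma fails, then $\dim F_{j-1}<m_I$. The dimensions do not increase, so $F_i=F_{i+1}$ for some $i<j+m_I$, with codimension $\delta>0$ in the fiber. Exchanging the $i$ points one at a time shows that $F(p)=F_i(p)$ does not depend on them. Hence the space $B_F$ of sections of $B''$ with $\sigma(p)\in F(p)$ for general $p$ is torus invariant.

Let $S$ consist of $i$ general points. Every section vanishing on $S$ lies in $B_F$. Moreover $B_F\to\bigoplus_{p\in S}F(p)$ is onto, as we see from the sections vanishing on $S\setminus p$ and at one more general point. So $B_F$ has codimension at most $i\delta$. But each of our disjoint sets of weights contributes at least $\delta$ to its codimension. This is impossible, because $j+m_I<0.49wr$.
\end{proof}

On the subspace $x_T=0$, a section in $B''$ takes values in $L_T$. Put $\ell=\dim L_T$. For $F\subseteq L_T$ let $K_F$ consist of the sections in $K$ whose restriction to $x_T=0$ takes values in $F$.

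\begin{lemma}\label{stable}
We have $K_0=0$ and $\dim K\ge\ell r^2/5$. For every $F$ of dimension $0<\delta<\ell$,
$$\dim K_F\le\frac\delta\ell\dim K-\frac{r^2}{30}.$$
\end{lemma}

\begin{proof}
The maximum of $\dim K_F$ over the Grassmannian is upper semicontinuous in the conditions defining $K$. So we may bound it after specializing the $j$ points. The symbol $\dim K$ keeps its value from Lemma \ref{indep}.

\emph{The specialization.} We use $\binom{w+3}{2}$ points to force vanishing on $\C^T\oplus Y$. For $a\in I'$ we choose a subspace $Z_a\subset\C^T$ of dimension $z_a$, use the points $e_a+tz$ for $z$ in a basis of $Z_a$, and let $t\to\infty$. The limit condition is that the coefficient of $x_a$ vanishes on $Z_a$. The entries of these bases are chosen algebraically independent over the field $\Bbbk$ generated by the coordinates of the $u_a$.

We take $z_a=w-\zeta$ for full $a$, $z_a=\lceil w/2\rceil$ for clustered thin $a$, and $z_a\in\{\zeta,\zeta+1\}$ otherwise. These choices can be made so that there are exactly $j$ points. Then $\zeta/w$ is close to $(\kappa-\phi)/(1-2\phi)\approx0.388$, so all $z_a\ge0.38w$. The limit conditions respect the weight in $I'$ and the degrees in $T$ and in $y$. We examine the graded pieces.

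Sections whose weight involves only $T$ are quadrics on $\C^T\oplus Y$, so they vanish. The pieces of weight $x_a^2x_c$ and $x_ax_c$, with $a\in I'$ and $c\in T$, restrict injectively to $x_T=0$ and have total dimension $O(wr)$.

In weight $x_a$ times a quadric in $x_T$ we have $\sigma_a=0$ and $\sigma_c=x_a\sum_{c'}\xi_{cc'}x_{c'}$. Here $\xi_{cc'}=-\xi_{c'c}\in A_c\cap A_{c'}$, and every row of $\xi$ vanishes on $Z_a$. Let $T_0$ be the set of full or clustered indices in $T$. Since $|T_0|\le0.16w$, the space $Z_a$ projects onto $\C^{T_0}$, so a row supported on $T_0$ is zero. This applies first to the rows outside $T_0$, and then by skew symmetry to the others. So this piece vanishes.

Let $P=(\C^T)^*$, and embed $L_T$ in $Y^*\otimes P$ by $\alpha\mapsto\sum\alpha_cx_c$. In weight $x_ax_b$ times a linear form in $x_T$, with $a\ne b$, a section is
$$\sigma_a=x_b\xi_a,\quad \sigma_b=x_a\xi_b,\quad (\sigma_c)_{c\in T}=x_ax_b\alpha,\qquad \xi_a+\xi_b+\alpha=0,$$
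where $\xi_a\in A_a\otimes Z_b^\perp$ and $\xi_b\in A_b\otimes Z_a^\perp$. The sum
$$H_{ab}=A_a\otimes Z_b^\perp+A_b\otimes Z_a^\perp$$
is direct, since $z_a+z_b\ge w$ whenever $A_a\cap A_b\ne0$. So $\alpha$ determines the section, and $K_0=0$.

\emph{The count.} The codimension of $H_{ab}$ is $c_{ab}=2w-d_a(w-z_b)-d_b(w-z_a)$, where $d_a=\dim A_a$. Let $\rho_{ab}$ be the rank of $F\to(Y^*\otimes P)/H_{ab}$. Let $\bar c$ and $\bar\rho$ be the averages over all pairs in $I'$. For the special configuration we have shown that
$$\dim K_F\le\binom{r-w}{2}(\delta-\bar\rho)+o(r^2).$$
Both $w^2r$ and $wr^{3/2}$ are $o(r^2)$. So \eqref{triple} gives
\begin{equation}\label{dimB}
\dim B''=\sum_{\{a,b\}\subset I'}\big(w(d_a+d_b-2)+\ell\big)+o(r^2),
\end{equation}
and similarly $jm_I=\sum_{\{a,b\}}(d_az_b+d_bz_a)+o(r^2)$. Therefore
$$\dim K=\binom{r-w}{2}(\ell-\bar c)+o(r^2).$$
As $\epsilon\to0$ we have $\ell/w\to2/\sqrt3$ and $\bar c/w\to2-2(1+\phi)(1-\kappa)=2/3$. Thus $1.15w<\ell<1.16w$ and $0.57<\bar c/\ell<0.58$. This gives the lower bound on $\dim K$, and it remains to prove
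\begin{equation}\label{margin}
\bar\rho\ge\delta\bar c/\ell+0.1.
\end{equation}

\emph{The ranks.} The space $F$ is defined over an extension of $\Bbbk$ of transcendence degree at most $\delta(\ell-\delta)\le w^2$. Hence, apart from at most $w^2=o(r)$ exceptional indices, the $Z_a$ are jointly generic with respect to $F$. Call a pair \emph{good} if it has no exceptional index and does not lie in a cluster. Good pairs of two thin indices make up more than $0.71$ of all pairs. Good pairs with exactly one thin index make up more than $0.26$.

If $a$ is thin, then $u_a\otimes Z_a$ annihilates $H_{ab}$. The image $M_a$ of $u_a\otimes\C^T$ in $F^*$ has dimension at least $\delta-0.16w$, because $\dim (L_T\cap(A_a\otimes P))\le|T_0|$. So a good pair with a thin index $a$ has $\rho_{ab}\ge\min(z_a,\delta-0.16w)$. If $b$ is thin as well, then $M_a+M_b=F^*$. By Rado's theorem, $z_a$ general vectors of $M_a$ and $z_b$ general vectors of $M_b$ span a space of dimension
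$$\min(z_a+z_b,\ z_a+\dim M_b,\ z_b+\dim M_a,\ \delta)=\min(z_a+z_b,\delta).$$
So in this case $\rho_{ab}=\min(c_{ab},\delta)$, where $c_{ab}=z_a+z_b$.

If $\delta\le0.76w$ we get $\bar\rho\ge0.71\delta$. If $0.76w\le\delta\le\ell-0.1w$ we get $\bar\rho\ge(0.71\cdot0.76+0.26\cdot0.38)w>0.63w$, while $\delta\bar c/\ell<0.62w$. In both cases \eqref{margin} holds.

Now let $\ell-0.1w\le\delta\le\ell$. We claim that $\rho_{ab}=c_{ab}$ for every good pair. For two thin indices this was just shown. Otherwise $H_{ab}\supseteq Y^*\otimes Z^\perp$ for a generic $Z$ of codimension at least $w/2-1$: take $Z=Z_a$ if $a$ is thin, and $Z=Z_a\cap Z_b$ if both indices are full. It suffices to show that $F^\perp\cap(Y\otimes Z)=0$. A tensor of rank two imposes at least $w-2$ conditions on $Z$, and $\dim F^\perp\le0.95w$. A tensor of rank one imposes at least $w/2-1$ conditions. For each $u$ the space $L_T^\perp\cap(u\otimes\C^T)$ has dimension at most $\epsilon w+1$, so the tensors of rank one in $F^\perp$ depend on at most $(0.1+\epsilon)w+2$ parameters. This proves the claim.

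For $F=L_T$ there are no exceptional indices. Hence for any $F$, every pair not in a cluster has $\rho_{ab}\ge c_{ab}-(\ell-\delta)$. The pairs in clusters affect the average by $O(wr^{-1/2})=o(1)$. So for $\ell-0.1w\le\delta<\ell$ we have $\bar\rho\ge\bar c-o(1)(\ell-\delta)$, and \eqref{margin} follows because $\bar c/\ell>0.57$.
\end{proof}

The third lemma is a dimension count stratified by rank, as in \cite{HL,BDL}. It uses the familiar fact that quadrics of high rank form a regular sequence.

\begin{lemma}\label{count}
Let $K$ be a space of quadrics on $\C^v$ with values in a space $L$ of dimension $\ell$, and let $K_F$ be the subspace with values in $F\subseteq L$. Suppose that $k\ge2\ell v$, and that $\dim K_F+\delta(\ell-\delta)\le\delta k$ for every $F$, where $\delta=\dim F$. Then no nonzero element of $K$ vanishes at $k$ general points.
\end{lemma}

\begin{proof}
Scalar quadrics of rank less than $2\ell$ depend on fewer than $k$ parameters, so no nonzero one passes through $k$ general points. We may therefore consider only those $\sigma\in K$ whose components span a space, say of dimension $\delta$, in which all nonzero quadrics have rank at least $2\ell$. The Jacobian of $\sigma$ has rank $\delta$ outside a set of dimension at most $v-2\ell+\delta-1$. So the zero set of $\sigma$ has codimension at least $\delta$. Up to scaling these $\sigma$ depend on fewer than $\delta k$ parameters, so the $k$-tuples of their zeroes are not dense.
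\end{proof}

\begin{proof}[Proof of Proposition \ref{peel}]
Keep $j$ points general and put $k$ general points on $x_T=0$. There $B'$ and $B''$ take values in the complementary spaces $L_{I'}$ and $L_T$. So $h_B(k+j)$ is at most $h_{B'}(k)$ plus the dimension of the subspace of $K$ vanishing at the $k$ points.

Let $k_0=\lfloor\dim K/\ell\rfloor$. By Lemma \ref{stable} we can apply Lemma \ref{count} to $K$ with $k_0+1$ points, and to a subspace of dimension $k_0\ell$ with $k_0$ points. So for every $k$ the dimension in question is $(\dim K-k\ell)_+$. By Lemma \ref{indep}, $\dim K-k\ell=E_B(k+j)-E_{B'}(k)$.
\end{proof}

\section{Removing Two Variables}\label{remove}

\subsection{Auxiliary Conditions.}
One point imposes on the order of $n^2$ conditions, which is too coarse for an exact count. We therefore allow finer conditions. To vectors $v_1,\dots,v_j$ we attach the $\binom{j+1}{3}$ conditions
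\begin{equation}\label{aux}
q(v_a,v_b)=0,\qquad q(v_a;v_b,v_c)+q(v_b;v_a,v_c)+q(v_c;v_a,v_b)=0,
\end{equation}
one for each pair and one for each triple of distinct indices.

Let $\lambda$ be a list of integers $j\ge2$, and put $\|\lambda\|=\sum_{j\in\lambda}\binom{j+1}{3}$. For each entry of $\lambda$ we impose \eqref{aux} on $W(S)$, each time with new general vectors. We write $h(n,k,\lambda)$ for the resulting dimension. Its expected value is $E(n,k,\lambda)=E(n,k)-\|\lambda\|$, where $E(n,k)$ is $E(k)$ in $n$ variables.

An entry $2$ is the single condition $q(v_1,v_2)=0$ at a general pair of points. So it lowers $h$ by one unless $h=0$. We call $\lambda$ \emph{$n$-small} if $\sum j\le n^{19/20}$ and $\sum j^2\le n^{7/5}$.

\subsection{The Degeneration.}
Let $\nu=n-2$ and $I=\{1,\dots,\nu\}$. Declare $s$ indices other than $1$ to be thin, and the rest to be full. Choose disjoint \emph{incoming} clusters of full indices other than $1$, with sizes $\lambda$, and disjoint \emph{outgoing} clusters of thin indices, with sizes $\mu$. Take the $u_a$ equal within each outgoing cluster and otherwise pairwise non-proportional.

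\begin{lemma}\label{degen}
There is a system $B$ on $I$ such that, for $k'=k-s-3\ge0$,
$$h(n,k,\lambda)\le h_B(k')+h(\nu,k',\mu),\qquad E(n,k,\lambda)=E_B(k')+E(\nu,k',\mu).$$
Creating a further outgoing cluster of size $j$ adds $\binom{j+1}{3}$ to the total dimension of the weight spaces of $B$ supported on it, and leaves the dimensions of the other weight spaces unchanged.
\end{lemma}

\begin{proof}
We use three points as in Lemma \ref{three}, so that $q$ has the form \eqref{shape}. For each thin $a$ we use the point $e_a+tu_a$. Its conditions are
$$q_0(e_a,x')=-t\,\Phi_a(x')(u_a),\qquad \Phi_b(e_a)=-t\,\omega(e_a,e_b)\det(u_a,\cdot)\quad(b\in I).$$
They imply
\begin{equation}\label{links}
\Phi_1(e_a)=0\ \text{ for thin }a,\qquad \Phi_b(e_a)+\Phi_a(e_b)=0\ \text{ for $a\ne b$ in an outgoing cluster}.
\end{equation}
They also imply that $q_0$ satisfies \eqref{aux} for the vectors $e_a$ of each outgoing cluster. For pairs this holds because $\det(u_a,u_b)=0$. For triples it follows from the coefficient of $x_ax_bx_c$ in $\sum x_i\Phi_i=0$.

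As $t\to\infty$ we obtain in addition that $\Phi_a$ takes values in $A_a$ and that $\omega(e_a,\cdot)=0$ for thin $a$. So the limit lies in $W_0\oplus B^+$. Here $W_0$ is the space of $q_0$ satisfying the outgoing conditions, and $B^+$ is the space of sections \eqref{section} satisfying \eqref{links} and $\omega(e_1,\cdot)=0$.

The map $(\Phi_a)\mapsto\sum x_a\Phi_a$ has a one-dimensional cokernel in each cubic weight supported on a single thin index or on an outgoing cluster. It is onto in the other weights. So its cokernel has dimension $s+\sum_{j\in\mu}(2\binom j2+\binom j3)$. The conditions \eqref{links} are nontrivial and involve disjoint sets of weights, and there are $s+\sum_{j\in\mu}\binom j2$ of them. Hence
$$\dim B^+=(2\nu-s)\binom{\nu+1}{2}-2\binom{\nu+2}{3}+\binom{\nu-s-1}{2}+\|\mu\|.$$
Since $m_I=2\nu-s-2$, expanding the binomial coefficients gives
$$\dim B^+-k'm_I=E(n,k)-E(\nu,k',\mu).$$

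Next we place the vectors for $\lambda$ at $v_a=e_a+ty_a$, where $a$ runs over the incoming clusters and the $y_a\in Y$ are pairwise non-proportional. The conditions \eqref{aux} are independent on $B^+$. Indeed, only the condition for $\{a,b,c\}$ involves the weight $x_ax_bx_c$. On \eqref{triple} it is a nonzero multiple of $\alpha_a(y_a)+\alpha_b(y_b)+\alpha_c(y_c)$, which does not vanish identically. Among the conditions for pairs, exactly one involves $\omega(e_a,e_b)$.

The parameter $t$ scales $Y$, and $B^+$ has positive degree in $Y$. So as $t\to\infty$ these conditions become $\|\lambda\|$ independent conditions on $B^+$ alone, supported on the incoming clusters. Let $B^-$ be their kernel.

At each of the remaining $k'$ points $p$, the part of $q(p,\cdot)=0$ that is linear in $y'$ says that the section \eqref{section} vanishes at $p$. If the section is identically zero, what remains is the condition on $q_0$. This gives the inequality with $B^-$ in place of $B$.

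Finally let $B$ be the limit of $B^-$ under a fixed general one-parameter subgroup of the torus. This preserves the dimension and cannot decrease $h$. It only affects weights supported on a cluster, and it treats each cluster separately. So $B$ is a system, and the last assertion follows from the count above.
\end{proof}

\subsection{Choosing the Clusters.}
We now choose the outgoing clusters so that Proposition \ref{peel} can be applied repeatedly with no loss from rounding.

\begin{prop}\label{step}
There are $\eta_0>0$ and a positive integer $\chi_0$ such that the following holds for large $n$. Let $|k/N-\kappa|\le\eta_0$, let $\lambda$ be $n$-small, and let $\chi$ be an integer with $\chi_0\le|\chi|\le n^2$. Then there are $k'\in[k-n,k]$ and an $(n-2)$-small list $\lambda'$ with
\begin{align*}
E(n-2,k',\lambda')&=E(n,k,\lambda)-\chi+\chi_0+1,\\
h(n,k,\lambda)&\le\chi_++\big(h(n-2,k',\lambda')-\chi_0-1\big)_+.
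\end{align*}
\end{prop}

\begin{proof}
We arrange that $E_B(k')=\chi$ and $h_B(k')\le\chi_+$ in Lemma \ref{degen}, and that $\mu$ consists of a small list $\lambda'$ together with $\chi_0+1$ entries equal to $2$. This gives both assertions. Let $\eta=\epsilon/10$, with $\epsilon$ from Proposition \ref{peel}.

\emph{The thin indices.} Consecutive values of $E(\nu,\cdot)$ differ by less than $n^2$. So we can choose $s$ with
$$\Delta=E(\nu,k-s-3)-E(n,k,\lambda)+\chi\in[n^2,2n^2].$$
Then $E_B(k')=\chi$ exactly when $\|\mu\|=\Delta$. Put $\phi'=1-s/\nu$ and $\kappa'=1-\frac{2}{3(1+\phi')}$. Since $\|\lambda\|=o(n^3)$, the terms of order $n^3$ in $\Delta$ give $\kappa'=k/N+o(1)$. For small $\eta_0$ we therefore have $|\kappa'-\kappa|\le\eta$ and $|\phi'-\phi|\le\eta$. We call $a$ full if $\lceil a\phi'\rceil>\lceil(a-1)\phi'\rceil$.

\emph{The layers.} Choose a large constant $C_0$ and then a much larger constant $C_1$. Let $r_0<\dots<r_\tau=\nu$ satisfy $r_t-r_{t-1}=w_t=\lfloor r_t^{2/5}\rfloor$ and $C_0\le r_0\le2C_0$. Then $\tau$ is of order $n^{3/5}$. Fix $t_1$ with $C_1\le r_{t_1}\le2C_1$. The $t$-th layer is the interval $(r_{t-1},r_t]$.

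We spread the incoming clusters, and one outgoing cluster of size $O(n^{2/3})$, evenly over the layers above $\nu/2$. Each layer with $t>t_1$ will also contain outgoing clusters of its own, of total size $O(r_t^{1/3})$. So the clusters occupy a proportion of the $t$-th layer that tends to $0$ as $r_t\to\infty$, and the hypotheses of Proposition \ref{peel} on the indices hold at every layer. Also $\sum_{j\in\mu} j=O(n^{14/15})$ and $\sum_{j\in\mu} j^2=O(n^{4/3})$, so $\mu$ is $\nu$-small.

Let $B_t$ be the part of $B$ with weights supported on $\{1,\dots,r_t\}$, and let $m_t<2r_t$ be the dimension of its fiber. We will choose integers $k_t$, with $k_\tau=k'$. Put
$$E_t=E_{B_t}(k_t),\qquad \beta_t=2k_t/r_t^2,\qquad \theta_t=(k_t-k_{t-1})/(w_tr_t).$$
By \eqref{triple} and \eqref{dimB},
\begin{align}
E_t&=\tfrac12(1+\phi')r_t^3\,\big(\kappa'-\beta_t+o(1)\big),\label{level}\\
E_t-E_{t-1}&=(1+\phi')w_tr_t^2\,\big(\tfrac32\kappa'-\theta_t-\tfrac12\beta_{t-1}+o(1)\big).\label{incr}
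\end{align}
For bounded $\beta$ and $\theta$ the errors tend to $0$ as $r_t\to\infty$, uniformly in $n$.

\emph{The lower layers.} If $\chi>0$, put $k_0=0$ and $k_t-k_{t-1}=\lfloor(\kappa'-\eta)w_tr_t\rfloor$ for $t\le t_1$. If $\chi<0$, put $k_0=\binom{r_0+3}{2}$ and $k_t-k_{t-1}=\lfloor(\kappa'+\eta)w_tr_t\rfloor$ for $t\le t_1$. In both cases $E_0$ has the sign of $\chi$ and $h_{B_0}(k_0)=(E_0)_+$.

We have $\beta_t\le\kappa'-\eta+o(1)$ in the first case and $\beta_t\ge\kappa'+\eta-o(1)$ in the second. By \eqref{incr} each $E_t-E_{t-1}$ with $t\le t_1$ has the sign of $\chi$. For large $C_1$ we also have $|\beta_{t_1}-\kappa'|\le2\eta$. The number $E^*=E_{t_1}$ is bounded independently of $n$, and we let $\chi_0$ be a bound for $|E^*|$.

\emph{The upper layers.} Put $\Sigma_t=\sum_{t_1<i\le t}r_i$, so that $\Sigma_\tau$ is of order $n^{8/5}$. Consecutive numbers $\binom{j+1}{3}$ below $2n^2$ differ by $O(n^{4/3})$. So we can choose the size $j$ of the large outgoing cluster with
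$$\Delta-\binom{j+1}{3}=\alpha\Sigma_\tau,\qquad 4\le\alpha\le5.$$
Let $b_t$ be the dimension of $B_t$ when only this cluster and the incoming ones are present. Put $\Delta_{t_1}=0$ and $\Delta_\tau=\alpha\Sigma_\tau$. For $t_1<t<\tau$ let $\Delta_t$ be the integer with
$$\alpha\Sigma_t-m_t<\Delta_t\le\alpha\Sigma_t,\qquad b_t+\Delta_t\equiv E^*\pmod{m_t}.$$
Then $2r_t\le\Delta_t-\Delta_{t-1}\le7r_t$. The greedy algorithm writes this difference as a sum of numbers $\binom{j+1}{3}$ with $j\ge2$ and $\sum j=O(r_t^{1/3})$. For $t=\tau$ we first set aside $\chi_0+1$ summands with $j=2$. We put outgoing clusters of these sizes in the $t$-th layer.

Now $\|\mu\|=\Delta$ and $\dim B_t=b_t+\Delta_t$. For $t_1<t<\tau$ define the integer $k_t$ by $E_t=E^*$. By \eqref{level} we have $|\beta_t-\kappa'|\le3\eta$. The last difference $E_\tau-E_{\tau-1}=\chi-E^*$ is $O(n^2)$, and it is zero or has the sign of $\chi$. Solving \eqref{incr} for $\theta_t$ gives $|\theta_t-\kappa'|\le2\eta$ for $t_1<t\le\tau$.

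So Proposition \ref{peel} applies to every layer, and
$$h_B(k')\le(E_0)_++\sum_{t=1}^\tau(E_t-E_{t-1})_+=\chi_+.$$
\end{proof}

\section{The Gap for Quartics}\label{final}

The induction ends below the threshold, where the auxiliary conditions cause no difficulty.

\begin{lemma}\label{base}
Let $n$ be large, $k\le(\kappa-\eta_0)N$, and let $\lambda$ be $n$-small. Then $h(n,k,\lambda)=E(n,k,\lambda)$.
\end{lemma}

\begin{proof}
By Theorem \ref{threshold} we only need the conditions \eqref{aux} to be independent on $W(S)$. Number all the vectors $v_1,v_2,\dots$; there are $o(n)$ of them. Replace $v_a$ by $t^av_a$ and let $t\to\infty$. The conditions become distinct members of the family $q(v_c;v_a,v_b)$ with $a\le b<c$.

Suppose that these functionals satisfy a linear relation on $W(S)$, and let $c$ be the least value of the first index that occurs in it. Restrict to $W(S')$, where $S'=S\cup\{v_{c'}\mid c'>c\}$. Only the functionals with first index $c$ remain. By Theorem \ref{threshold} we have $\gamma_{|S'|}=0$, so $q(v_c,\cdot)$ runs over all quadrics that vanish on $S'$ and are singular at $v_c$. The set $S'$ is general and $|S'|\le N-n-\binom c2$. So these quadrics restrict onto all quadrics on the span of $v_1,\dots,v_{c-1}$, and the relation is trivial.
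\end{proof}

\begin{proof}[Proof of Theorem \ref{quartic}]
The function $g$ is nonnegative and nondecreasing, and $h$ is nonincreasing. So it suffices to prove $h(k)\le E(k)_+$ for the two consecutive values of $k\le\binom n2$ at which $E$ changes sign. For either of them put $\chi=E(k)$. Then $|\chi|\le n^2$ and $k/N=\kappa+o(1)$.

With $c=\binom n2-k$, the equation $\chi=\binom{c+1}{2}-\binom n4$ becomes
$$3(2c+1)^2=(n^2-3n+1)^2+24\chi+2.$$
The critical values of the polynomial $(n^2-3n+1)^2$ are $0$ and $25/16$. So for each integer $\chi$ the right side has four distinct roots. Siegel's theorem \cite{Si} says that $y^2=f(x)$ has finitely many integer solutions when $f\in\mathbb Z[x]$ has degree at least $3$ and no repeated root. Hence $|\chi|\ge\chi_0$ for all large $n$.

Apply Proposition \ref{step} with this $\chi$ and the empty list. We obtain a triple $(n_1,k_1,\lambda_1)$ with expected dimension $\chi_0+1$ and actual dimension $h_1$, such that
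$$h(k)\le\chi_++(h_1-\chi_0-1)_+.$$
It remains to show that $h_1\le\chi_0+1$.

Apply Proposition \ref{step} repeatedly with $\chi=\chi_0$. We obtain triples $(n_i,k_i,\lambda_i)$ with $n_i=n-2i$ and expected dimension $\chi_0+i$, whose actual dimensions satisfy
\begin{equation}\label{chain}
h_i\le\chi_0+(h_{i+1}-\chi_0-1)_+.
\end{equation}
We stop as soon as $k_i/\binom{n_i+1}{2}$ differs from $\kappa$ by more than $\eta_0$. Since $\chi_0+i\le n_i^4$, this happens while $n_i\ge n^{1/5}$, so all the $n_i$ are large. The ratio changes by $O(1/n_i)$ at each step, and a positive expected dimension keeps it below $\kappa+o(1)$. Therefore it ends below $\kappa-\eta_0$. At that point Lemma \ref{base} gives $h_i=\chi_0+i$. Going back along \eqref{chain} we get $h_1\le\chi_0+1$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{Ad} B. \AA dlandsvik, \emph{Varieties with an extremal number of degenerate higher secant varieties}, J. Reine Angew. Math. 392 (1988).
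\bibitem{AH} J. Alexander and A. Hirschowitz, \emph{An asymptotic vanishing theorem for generic unions of multiple points}, Invent. Math. 140 (2000).
\bibitem{AHH} A. Ambainis, A. W. Harrow and M. B. Hastings, \emph{Random tensor theory: extending random matrix theory to mixtures of random product states}, arXiv:0910.0472.
\bibitem{BV} H. Bercovici and D. Voiculescu, \emph{Regularity questions for free convolution}, Oper. Theory Adv. Appl. 104 (1998).
\bibitem{B} G. Blekherman, \emph{Dimensional differences between nonnegative polynomials and sums of squares}, arXiv:0907.1339.
\bibitem{BIJV} G. Blekherman, S. Iliman, M. Juhnke-Kubitzke and M. Velasco, \emph{Gap vectors of real projective varieties}, arXiv:1407.0585.
\bibitem{BIK} G. Blekherman, S. Iliman and M. Kubitzke, \emph{Dimensional differences between faces of the cones of nonnegative polynomials and sums of squares}, arXiv:1305.0642.
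\bibitem{BC} A. Taveira Blomenhofer and A. Casarotti, \emph{Nondefectivity of invariant secant varieties}, arXiv:2312.12335.
\bibitem{BDL} M. Boij, E. Dannetun and S. Lundqvist, \emph{Independence of generic forms and the Fr\"oberg conjecture}, arXiv:2605.03872.
\bibitem{BO} M. C. Brambilla and G. Ottaviani, \emph{On the Alexander--Hirschowitz theorem}, J. Pure Appl. Algebra 212 (2008).
\bibitem{Ch} K. A. Chandler, \emph{Regularity of the powers of an ideal}, Comm. Algebra 25 (1997).
\bibitem{CC} I. Charlesworth and B. Collins, \emph{Matrix models for $\varepsilon$-free independence}, arXiv:1910.04343.
\bibitem{HL} M. Hochster and D. Laksov, \emph{The linear syzygies of generic forms}, Comm. Algebra 15 (1987).
\bibitem{IK} A. Iarrobino and V. Kanev, \emph{Power Sums, Gorenstein Algebras, and Determinantal Loci}, Lecture Notes in Math. 1721, Springer, 1999.
\bibitem{Ne} G. Nenashev, \emph{A note on Fr\"oberg's conjecture for forms of equal degrees}, C. R. Math. Acad. Sci. Paris 355 (2017).
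\bibitem{NS} A. Nica and R. Speicher, \emph{Lectures on the Combinatorics of Free Probability}, Cambridge University Press, 2006.
\bibitem{Rez} B. Reznick, \emph{On Hilbert's construction of positive polynomials}, arXiv:0707.2156.
\bibitem{Sch} C. Scheiderer, \emph{Sum of squares length of real forms}, arXiv:1603.05430.
\bibitem{Si} C. L. Siegel, \emph{The integer solutions of the equation $y^2=ax^n+bx^{n-1}+\dots+k$}, J. London Math. Soc. 1 (1926).
\end{thebibliography}

\end{document}
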